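\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bl}{\mathbb{L}}
\newcommand{\hk}{\widehat{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Betti numbers by a weighted count of sections]{Betti numbers of the
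moduli of 1-dimensional sheaves on $\p^2$ by a weighted count of sections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(d,\chi)$ be the moduli space of stable 1-dimensional sheaves on $\p^2$
of degree $d\geq5$ and Euler characteristic $\chi$ prime to $d$. Y.~Yuan
determined its Betti numbers up to $b_{2d}$ from a congruence for the class of
$M(d,-d-1)$ in the Grothendieck ring of stacks. We give a short proof of this
congruence by counting sections of sheaves with a suitable weight. The proof
applies to every $\chi$ prime to $d$, so the Betti numbers follow without the
$\chi$-independence theorem of Maulik and Shen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Motivations.}
The ground field is $\bc$, and $S=\p^2$.

For $(d,\chi)=1$, the stable 1-dimensional sheaves on $S$ of degree $d$ and
Euler characteristic $\chi$ form a smooth projective variety $M(d,\chi)$. Its
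first Betti numbers are those of a Hilbert scheme $S^{[n]}$ of many points
\cite{Y3}. In \cite{Y4}, Yuan found the first two deviations from this rule,
and thereby settled a conjecture of Pi and Shen \cite{PS} on the relations
among tautological classes.

Other approaches have appeared since. Pi, Shen, Si and Zhang \cite{PSSZ}
recovered $b_{2k}$ for $k\leq d-2$ from the perverse filtration. Guo and Wu
\cite{GW} reached $k\leq 2d-11$, and Wang and Yang \cite{WY} reached
$k\leq 3d-10$, a range which contains Yuan's. The last two works go through
Bousseau's sheaves/Gromov--Witten correspondence and the topological vertex,
and they concern Betti numbers rather than motivic classes. Our aim is an
elementary proof of all of Yuan's theorem, including its motivic form.

\subsection{Results \& Applications.}
Let $d\geq5$, let $\chi$ be prime to $d$, and put
\[n=\tfrac{d(d-1)}2+1,\qquad n_1=\tfrac{(d-1)(d-2)}2+1.\]

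\begin{thm}[Theorem \ref{main}]\label{intro1}
The difference $b_{2k}(S^{[n]})-b_{2k}(M(d,\chi))$ equals $0$ for $k\leq d-2$,
equals $3$ for $k=d-1$, and equals $12$ for $k=d$.
\end{thm}

\begin{thm}[Corollary \ref{mainco}]\label{intro2}
The $3d-7$ generators of Pi and Shen satisfy no relation of degree at most
$d-1$, and their relations of degree $d$ form a space of dimension $3$.
\end{thm}

Both follow from a statement in the Grothendieck ring $\hk$ of stacks. Here
$\bl=[\mathbb A^1]$, and $\hk_j$ is the subgroup generated by the stacks of
dimension at most $j$.

\begin{thm}[Theorem \ref{main}]\label{intro3}
We have
\[\bl^{d-1}[S^{[n]}]-[M(d,\chi)]\equiv3[\p^{2d-4}][\p^2][S^{[n_1]}]
\pmod{\hk_{d^2-d}}.\]
\end{thm}

These results are Yuan's, except that \cite{Y4} proves Theorem \ref{intro3}
for $\chi=-d-1$ and then transfers the Betti numbers to other $\chi$ by
\cite{MS}.

The geometric frame of our proof is also Yuan's. We use a dual form of the
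correspondence between 1-dimensional sheaves and ideal sheaves from
\cite{Y1,Y2,Y4}. As in \cite{Y4}, only integral curves and unions of a line
with an integral curve matter, and the same four strata give the correction
term. The description of the correspondence by stable pairs, and the use of
Riemann--Roch and duality to count them, come from Pandharipande and Thomas
\cite{PT}. Choi and Chung \cite{CC} used pairs to compute Betti numbers in low
degree.

The simplification lies in the comparison of the two sides. In \cite{Y4} both
sides are stratified by several cohomology groups, the strata are estimated
one by one, and the first special stratum of $S^{[n]}$ needs a computation of
its own. We instead write the class of the Hilbert scheme, up to a negligible
error, as the integral of one explicit function $w$ over a stack of sheaves.
The terms of $w$ caused by jumping cohomology are again counts of sections.
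They are therefore all controlled by one fact: the subschemes of length $m$ of
a plane curve form a family of dimension at most $m$. What remains is the
table \eqref{table}, in which the factor $3$ appears as $(1-t)+1+1+t$. No
result of \cite{Y1,Y2,Y3,Y4} or \cite{MS} is assumed.

\subsection{Notations \& Conventions.}
\begin{itemize}
\item Unless stated otherwise, sheaves on $S$ are pure of dimension 1. Support
means Fitting support, and the degree of a sheaf is that of its support.
\item $|dH|$ is the space of plane curves of degree $d$, and
$g=\frac{(d-1)(d-2)}2$. Thus $\dim|dH|+g=d^2+1$.
\item We put $t=\bl^{-1}$, and $O(t^k)$ stands for an element of $\hk_{-k}$.
\item For an integer $x$ we put $x^+=\max\{x,0\}$.
\end{itemize}

\subsection{Plan of the paper.}
Section 2 states the standard results that we quote. Section 3 sets up the
integrals and proves the estimates. Section 4 evaluates $w$ and deduces the
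theorems.

\section{Preliminaries.}

\subsection{Sheaves and pairs.}\label{pairs}
For $(d,\chi)=1$, the space $M(d,\chi)$ is a fine moduli space, smooth and
projective of dimension $d^2+1$, and taking supports defines a morphism
$\pi:M(d,\chi)\to|dH|$ \cite{LP}. Twisting by $\mo(1)$ gives
$M(d,\chi)\cong M(d,\chi+d)$.

The functor $F\mapsto F^\vee=\mathcal{E}xt^1(F,\mo(-3))$ is an exact duality
on sheaves, compatible with flat families. It preserves the support, and
$h^i(F^\vee)=h^{1-i}(F)$ (see \cite{Mai}).

A \textbf{pair} is a sheaf $F$ with a section whose cokernel has finite
length. For any $d\geq1$ and $\chi$, let $P=P(d,\chi)$ be the fine moduli
space of pairs with $F$ of degree $d$ and $\chi(F)=\chi$. By
\cite[Propositions B.5 and B.8]{PT},
\begin{equation}\label{pt}
P\cong\{(C,Z)\in|dH|\times S^{[m]}:Z\subset C\},\qquad m=g-1+\chi.
\end{equation}
Here $C$ is the support of $F$, and $F^\vee\cong I_{Z/C}(d-3)$. If $m<0$, then
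$P$ is empty.

The subschemes of $S$ of length $l$ concentrated at a given point form a
family of dimension $l-1$ \cite{Bria}. So the subschemes of length $m$ of any
curve $C$ which are supported at $j$ points depend on at most $j+(m-j)=m$
parameters. Hence, for every constructible set $B\subset|dH|$,
\begin{equation}\label{dimP}
\dim P|_B\leq d^2+\chi-\operatorname{codim}B.
\end{equation}
We also note that the curves $C_1+C_2$ with $C_1$ of degree $k$ form a set of
codimension $\dim|dH|-\dim|kH|-\dim|(d-k)H|=k(d-k)$.

\subsection{Motivic classes.}\label{ring}
The ring $\hk$ is the Grothendieck ring of stacks of finite type with affine
stabilizers; see \cite[\S3]{Bri}. A morphism which is an equivalence on
groupoids of $\bc$-points preserves classes. A vector bundle of rank $k$ over
$\mx$ has class $\bl^k[\mx]$. We have $\hk_i\hk_j\subset\hk_{i+j}$, and
\[t=[B\mathbb G_a]\in\hk_{-1},\qquad
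(\bl^j-1)^{-1}=[\mathbb A^{j-1}\times GL_{j-1}\times BGL_j]\in\hk_{-j}.\]
In particular $(1-t^j)^{-1}=1+O(t^j)$.

The virtual Poincar\'e polynomial is a ring homomorphism $\hk\to\bq(z)$. It
sends a smooth projective variety $X$ to $\sum b_i(X)z^i$, and $\hk_j$ to
functions of degree at most $2j$. By Poincar\'e duality, for such an $X$ and
integers $c_k$,
\begin{equation}\label{betti}
t^{\dim X}[X]=\sum_{k=0}^dc_kt^k+O(t^{d+1})\quad\Longrightarrow\quad
b_{2k}(X)=c_k\ \text{ for }k\leq d.
\end{equation}

\subsection{Hilbert schemes of points.}
Put $\theta_m=t^{2m}[S^{[m]}]$. As $S^{[m]}$ is smooth, projective and paved
by affine spaces \cite{ES}, we have $\theta_m=\sum_kb_{2k}(S^{[m]})t^k$.
G\"ottsche's formula \cite{Goe} reads
\[\sum_{m\geq0}\theta_mx^m=\prod_{j\geq1}
\frac1{(1-t^{j-1}x^j)(1-t^jx^j)(1-t^{j+1}x^j)}.\]
Once the factor $(1-x)^{-1}$ is removed, only monomials $t^kx^i$ with
$i\leq2k$ occur. Therefore, in $\bz[[t]]$,
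\begin{equation}\label{stable}
\theta_m\equiv\theta:=(1-t)\prod_{j\geq1}(1-t^j)^{-3}=1+2t+\cdots
\pmod{t^{k+1}}\qquad\text{if }m\geq2k.
\end{equation}

\section{Weights on stacks and the estimate of their orders.}

In this section $d\geq3$, and $\chi$ is arbitrary unless stated otherwise.

\subsection{Stacks and weights.}
Among the sheaves of degree $d$ and Euler characteristic $\chi$, let
$\mm(d,\chi)$ be the stack of stable ones, and $\mn(d,\chi)\subset\mm(d,\chi)$
the stack of those with integral support. Let $\mr(d,\chi)$ be the stack of
all those, stable or not, with support $\ell+D$, where $\ell$ is a line and
$D$ is an integral curve. We omit $(d,\chi)$ when it is clear.

\begin{defn}
Let $\mx$ be a bounded constructible part of the stack of sheaves of degree
$d$. A \textbf{weight} on $\mx$ is a constructible function
$f:\mx(\bc)\to\bz[t,t^{-1}]$. Its \textbf{integral} and its \textbf{order} are
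\[\int_\mx f=(1-t)\,t^{d^2}\sum_vv\,[f^{-1}(v)],\qquad
\ord f=\min_v\big(d^2-\dim f^{-1}(v)+\val v\big).\]
Here $v$ runs over the nonzero values of $f$, and $\val v$ is the lowest
exponent of $t$ in $v$. The zero weight has order $\infty$.
\end{defn}

The following rules are immediate. If $\ord f\geq k$, then $\int f=O(t^k)$.
The weights of order at least $k$ are closed under sums and restriction.
Multiplying by a weight with values in $t^j\bz[t]$ raises the order by at
least $j$. For $(d,\chi)=1$ we have $\mm\cong M(d,\chi)\times B\mathbb G_m$,
so
\begin{equation}\label{volM}
\int_\mm1=t^{d^2+1}[M(d,\chi)].
\end{equation}

\subsection{Sheaves on the union of a line and an integral curve.}
For $F\in\mr$, let $F_\ell$ and $F_D$ be the largest subsheaves supported on
$\ell$ and on $D$. They are the only nonzero proper subsheaves with pure
quotient. Put
\[a=a(F)=\chi(F_\ell),\qquad b=b(F)=\chi(F/F_D).\]
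The map $F_\ell\to F/F_D$ is an injection of line bundles on $\ell$, and the
equation of $D$ kills its cokernel. Hence $h^0(F_\ell)=a^+$, and
\begin{equation}\label{ab}
a\leq b\leq a+d-1,\qquad\qquad F\text{ is stable}\iff a<\chi/d<b.
\end{equation}
Twisting by $\mo(1)$ changes $(a,b)$ to $(a+1,b+1)$, and duality changes it to
$(-b,-a)$.

\begin{lemma}\label{strata}
Let $f$ be a weight on $\mn(d-1,\chi-k)$. Let $\tilde f$ be either the weight
$f(F/F_\ell)$ on $\mr_{a=k}$ or the weight $f(F_D)$ on $\mr_{b=k}$. Then
\[\ord\tilde f=d-1+\ord f,\qquad
\int\tilde f=t^{d-1}\,\frac{1+t+t^2}{1-t}\int f.\]
\end{lemma}

\begin{proof}
Let $A\in\mn(1,k)\cong\p^2\times B\mathbb G_m$ and $G\in\mn(d-1,\chi-k)$.
Their supports have no common component, so $\Hom(G,A)=0$ and
$\Ext^2(G,A)=\Hom(A,G(-3))^*=0$. By Riemann--Roch, the spaces $\Ext^1(G,A)$
form a vector bundle of rank $d-1$ on $\mn(1,k)\times\mn(d-1,\chi-k)$. Since
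$F_\ell\subset F$ is canonical, taking the middle term of an extension
identifies the groupoid of $\bc$-points of this bundle with that of
$\mr_{a=k}$. So passing from $f^{-1}(v)$ to $\tilde f^{-1}(v)$ adds $d$ to the
dimension and multiplies the class by $\bl^{d-1}[\p^2]/(\bl-1)$. Both formulas
follow, as $d^2-(d-1)^2-d=d-1$. For $\mr_{b=k}$, use $\Ext^1(A,G)$.
\end{proof}

\subsection{The dimension estimates.}
A nonzero section of $F\in\mn$ always defines a pair. A section of $F\in\mr$
defines a pair unless it lies in $H^0(F_\ell)$ or $H^0(F_D)$, and these
subspaces meet in $0$. So the sections which define pairs are counted by
\begin{equation}\label{sigma}
\sigma(F)=\begin{cases}\bl^{h^0(F)}-1,&F\in\mn,\\
\bl^{h^0(F)}-\bl^{a^+}-\bl^{h^0(F_D)}+1,&F\in\mr.\end{cases}
\end{equation}
Any bounded constructible $\mx\subset\mn\cup\mr$ can be stratified so that
these spaces of sections form vector bundles. Writing $P|_\mx$ for the pairs
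with $F\in\mx$, we get
\begin{equation}\label{count}
\int_\mx\sigma=(1-t)\,t^{d^2}[P|_\mx],\qquad
\ord(\sigma|_\mx)=d^2-\dim P|_\mx.
\end{equation}

\begin{lemma}\label{est}
\textup{(1)} On $\mn(d,\chi)$,
\[\ord(\bl^{h^0(F)}-1)\geq-\chi,\qquad\ord(\bl^{h^1(F)}-1)\geq\chi,\qquad
\ord1\geq0.\]
\textup{(2)} In $\mr(d,\chi)$,
\begin{align*}
\ord(\bl^{h^0(F)}-\bl^{a^+})&\geq d-1-\chi-(-k)^+&&\text{on }\mr_{b=k},\\
\ord(\bl^{h^1(F)}-\bl^{(-b)^+})&\geq d-1+\chi-k^+&&\text{on }\mr_{a=k}.
\end{align*}
\end{lemma}

\begin{proof}
(1) The first bound follows from \eqref{count} and \eqref{dimP}, and the
second is the first applied to $F^\vee$. For the third, twist so that
$\chi>0$. Then $\val(\bl^{h^0(F)}-1)\leq-\chi$ everywhere, so the first bound
gives $\dim\mn\leq d^2$.

(2) By \eqref{sigma}, $\bl^{h^0(F)}-\bl^{a^+}=\sigma(F)+\sigma(F_D)$. The
first summand has order at least $d-1-\chi$, by \eqref{count} and
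\eqref{dimP}. The second has order at least $d-1-(\chi-k)$, by Lemma
\ref{strata} and the same two formulas in degree $d-1$. This proves the first
bound, and duality gives the other.
\end{proof}

The next bound allows us to ignore all other supports. It is known
\cite{MS,Y3}. As in \cite{MS} we degenerate the curve by a torus action; the
smoothness of $M(d,\chi)$ then permits a direct computation.

\begin{lemma}\label{fibre}
If $(d,\chi)=1$, every fiber of $\pi:M(d,\chi)\to|dH|$ has dimension at most
$g$.
\end{lemma}

\begin{proof}
Given $C$, choose coordinates with $(0:0:1)\notin C$, and let $\mathbb G_m$
scale the last coordinate $z$. It fixes $\ell=\{z=0\}$ pointwise and acts on
the normal bundle $\mo_\ell(1)$ by the character $u$ of exponent $1$. The
orbit closure of $C$ contains $d\ell$. As $\pi$ is proper and equivariant, it
suffices by semicontinuity to treat $X=\pi^{-1}(d\ell)$.

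Every orbit in $X$ has its limit at $\infty$ in $X$. By the
Bia\l ynicki-Birula decomposition \cite{BB} of $M(d,\chi)$, the points with
limit in the fixed component through $F$ form a set whose dimension is the
number $N(F)$ of characters of exponent $\leq0$ in the tangent space
$\Ext^1(F,F)$. So we must show that $N(F)\leq g$ for each fixed point
$F\in X$.

Such an $F$ has an equivariant structure, because an extension of
$\mathbb G_m$ by $\operatorname{Aut}F=\mathbb G_m$ splits. Filter $F$ by the
powers of the ideal of $\ell$ and decompose the quotients by characters. In
equivariant $K$-theory this gives $[F]=\sum u^i[E_i]$, where the $E_i$ are
coherent sheaves on $\ell$ with trivial action, of ranks $r_i$ with
$\sum r_i=d$. Let $c_{ij}=\chi_\ell(E_i,E_j)$ be the Euler form on
$\ell\cong\p^1$. Then $c_{ii}=r_i^2$ and
$\chi_\ell(E_i,E_j(1))=c_{ij}+r_ir_j$. Stability gives $\Hom(F,F)=\bc$ and
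$\Ext^2(F,F)=\Hom(F,F(-3))^*=0$. By the Koszul resolution of $\mo_\ell$, the
character of $\Ext^1(F,F)$ is therefore
\[1-\chi_S(F,F)=1+\sum_{i,j}u^{j-i}\big(u(c_{ij}+r_ir_j)-c_{ij}\big).\]
Adding the coefficients with exponent $\leq0$, we find
\[N(F)=1+\sum_{j<i}r_ir_j-\sum_ir_i^2=1+\frac{d^2-3\sum r_i^2}2
\leq1+\frac{d^2-3d}2=g.\qedhere\]
\end{proof}

\section{Proof of the main theorem.}

At first let $d\geq3$ and $0<\chi<3d$, not necessarily coprime. Put
\[m=g-1+\chi,\qquad r=3d-\chi,\qquad e=e(F)=h^0(F(-3)),\]
and define on $\mn\cup\mr$ the function
\[w=t^{\chi+e}\sigma.\]
Let $P_j\subset P$ be the set of pairs with $e=j$.

\begin{lemma}\label{hilb}
We have
\[\theta_m=(1-t)\,t^{d^2+\chi}\sum_{j\geq0}t^j[P_j]+O(t^{r+1}).\]
The pairs with $F$ in a bounded constructible $\mx\subset\mn\cup\mr$
contribute $\int_\mx w$ to the right side. A constructible set of pairs with
$e\geq j$, whose supports lie in a set of codimension $c$ in $|dH|$,
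contributes $O(t^{c+j})$.
\end{lemma}

\begin{proof}
For a pair corresponding to $(C,Z)$ under \eqref{pt}, there is an exact
sequence $0\to\mo_S\to I_Z(d)\to F(-3)^\vee\to0$. Since $\chi(F(-3))=-r$, it
gives
\[h^0(I_Z(d))=1+h^1(F(-3))=1+r+e.\]
Moreover $P\to S^{[m]}$ is onto, because $\dim|dH|-m=r>0$. So $P_j$ is the
projectivization of a vector bundle of rank $r+j+1$ over a locally closed part
of $S^{[m]}$, and these parts partition $S^{[m]}$. Hence
\[[S^{[m]}]=\sum_j\frac{[P_j]}{[\p^{r+j}]}
=\sum_j\frac{(1-t)\,t^{r+j}}{1-t^{r+j+1}}[P_j].\]
Multiply by $t^{2m}$ and use $2m+r=d^2+\chi\geq\dim P$ to get the formula. The
last two assertions follow from \eqref{count} and \eqref{dimP}.
\end{proof}

\begin{prop}\label{integral}
On $\mn(d,\chi)$ we have $\ord(w-1)\geq\min\{\chi,r\}$. If
$2\leq\chi\leq3d-2$, then $\int_{\mn(d,\chi)}1=1+2t+O(t^2)$.
\end{prop}

\begin{proof}
Since $h^0(F)=\chi+h^1(F)$, we have
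\[w-1=t^e\big((\bl^{h^1(F)}-1)-(\bl^e-1)-t^\chi\big).\]
Lemma \ref{est}(1), applied to $F$ and to $F(-3)$, gives the first claim. The
non-integral curves have codimension $d-1\geq2$. So if $\chi,r\geq2$, Lemma
\ref{hilb} yields $\theta_m=\int_\mn w+O(t^2)=\int_\mn1+O(t^2)$. As $m\geq2$,
we conclude by \eqref{stable}.
\end{proof}

From now on let $d\geq5$ and $d<\chi<2d$, so that $\chi,r\geq d+1\geq6$. Write
$f\approx f'$ if $\ord(f-f')\geq d+1$. Let
\[\mw=\{F\in\mr:a\leq4,\ b\geq1\}.\]
By \eqref{ab}, the functions $a$ and $b$ take finitely many values on $\mw$.
By Lemmas \ref{strata} and \ref{est}(1), $\mw$ is bounded and $\ord1\geq d-1$
on it. Thus $f\approx0$ for every weight $f$ on $\mw$ with values in
$t^2\bz[t]$.

\begin{prop}\label{reducible}
On $\mw$ we have $w\approx t^{(a-3)^+}(1-t^b)$.
\end{prop}

\begin{proof}
As $\chi(F_D)=\chi-b$, formula \eqref{sigma} can be rewritten as
\[t^\chi\sigma-(1-t^b)=\big(\bl^{h^1(F)}-1\big)
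-t^b\big(\bl^{h^1(F_D)}-1\big)-\big(t^{\chi-a^+}-t^\chi\big).\]
The first term on the right has order at least $d-1+\chi-4$, by Lemma
\ref{est}(2). The second has order at least $d-1+\chi$, by Lemmas
\ref{est}(1) and \ref{strata} applied for each value of $b$. The third takes
values in $t^2\bz[t]$. Hence $t^\chi\sigma\approx1-t^b$, and so
$w\approx t^e(1-t^b)$.

Next apply Lemma \ref{est}(2) to $F(-3)$, which has Euler characteristic $-r$
and $b(F(-3))\geq-2$. It shows that $\bl^e-\bl^{(a-3)^+}$ has order at least
$d-1+r-2$. Multiplying by $t^{e+(a-3)^+}$, we get $t^e\approx t^{(a-3)^+}$.
\end{proof}

\begin{thm}\label{main}
Let $d\geq5$ and let $\chi$ be any integer prime to $d$. Then
\[\bl^{d-1}[S^{[n]}]-[M(d,\chi)]\equiv3[\p^{2d-4}][\p^2][S^{[n_1]}]
\pmod{\hk_{d^2-d}},\]
and
\[b_{2k}(S^{[n]})-b_{2k}(M(d,\chi))=
\begin{cases}0,&k\leq d-2,\\3,&k=d-1,\\12,&k=d.\end{cases}\]
\end{thm}

\begin{proof}
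After a twist we may assume $d<\chi<2d$.

A curve which is neither integral nor the sum of a line and an integral curve
contains a subcurve of degree $k$ with $2\leq k\leq d-2$. These curves thus
have codimension $2(d-2)\geq d+1$. By Lemma \ref{fibre} and \eqref{volM},
\begin{equation}\label{sideM}
t^{d^2+1}[M(d,\chi)]=\int_\mn1+\int_{\mm\cap\mr}1+O(t^{d+1}).
\end{equation}
In Lemma \ref{hilb}, the pairs on these curves contribute $O(t^{d+1})$. So do
the pairs with $F\in\mr$ and $a\geq5$, since they have $e\geq2$ and their
supports lie in codimension $d-1$. There is no pair with $F\in\mr$ and
$b\leq0$, since then $H^0(F/F_D)=0$. With Proposition \ref{integral} we obtain
\begin{equation}\label{sideH}
\theta_m=\int_\mn1+\int_\mw w+O(t^{d+1}).
\end{equation}

By \eqref{ab}, $\mw$ is the disjoint union of the following five loci in
$\mr$, of which the first is $\mm\cap\mr$. The second row comes from
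Proposition \ref{reducible} on dropping multiples of $t^2$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\text{locus}&\ a\leq1,\ b\geq2\ &\ b=1\ &\ a=2\ &\ a=3\ &\ a=4\ \\ \hline
w\approx&1&1-t&1&1&t
\end{array}
\end{equation}
For $1\leq k\leq4$ we have $2\leq\chi-k\leq3(d-1)-2$. By Lemma \ref{strata}
and Proposition \ref{integral} in degree $d-1$, the integral of $1$ over each
of the last four loci is
\[t^{d-1}\,\frac{1+t+t^2}{1-t}\big(1+2t+O(t^2)\big)
=t^{d-1}(1+4t)+O(t^{d+1}).\]
The last four entries of \eqref{table} add up to $3$. Also $m\geq n=g+d\geq2d$,
so $\theta_m=\theta_n+O(t^{d+1})$ by \eqref{stable}. Subtracting \eqref{sideM}
from \eqref{sideH} now gives
\begin{equation}\label{final}
\theta_n-t^{d^2+1}[M(d,\chi)]=3t^{d-1}+12t^d+O(t^{d+1}).
\end{equation}
The Betti numbers follow by \eqref{betti}. Finally,
$\theta_n=t^{d^2+1}\bl^{d-1}[S^{[n]}]$, and
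\[t^{d^2+1}[\p^{2d-4}][\p^2][S^{[n_1]}]
=t^{d-1}\big(1+t+O(t^2)\big)^2\theta_{n_1}=t^{d-1}(1+4t)+O(t^{d+1}).\]
So \eqref{final}, multiplied by $\bl^{d^2+1}$, is the stated congruence.
\end{proof}

Pi and Shen \cite[Theorem 0.2]{PS} show that the $\bq$-algebra
$A^*(M(d,\chi))_\bq$, which is isomorphic to $H^{2*}(M(d,\chi),\bq)$
\cite{Mar}, is generated by $3d-7$ tautological classes. These are
$c_0(2),c_2(0)$ in degree $1$, and $c_k(0),c_{k-1}(1),c_{k-2}(2)$ in degree
$k-1$ for $3\leq k\leq d-1$.

\begin{coro}\label{mainco}
For $d\geq5$ and $(d,\chi)=1$, these classes satisfy no relation of degree at
most $d-1$, and exactly three linearly independent relations of degree $d$.
\end{coro}

\begin{proof}
Work modulo $t^{d+1}$. The polynomial ring on the generators has Hilbert
series $\theta\prod_{j\geq d-1}(1-t^j)^3\equiv\theta-3t^{d-1}-9t^d$. By
\eqref{final} and \eqref{stable}, its quotient $A^*(M(d,\chi))_\bq$ has
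Hilbert series $\theta-3t^{d-1}-12t^d$. The difference is $3t^d$.
\end{proof}

\end{document}
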